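# Homological Blocks of Rational Homology Spheres in the Habiro Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino, Gukov and Putrov conjectured that the non-semisimple invariants of a rational homology sphere are limits of homological blocks labeled by spin$^c$ structures. As $q$-series, such blocks are available only for special manifolds. We construct homological blocks for all rational homology spheres as elements of a Habiro ring, show that they are topological invariants, and prove that they satisfy the conjectured relation wherever the Reidemeister torsion is non-zero. As a consequence, when the first homology has odd prime order, the Witten–Reshetikhin–Turaev invariants and the linking form determine the Reidemeister torsion and all the non-semisimple invariants of odd level.

*Key words:* 3-manifold invariants; non-semisimple TQFT; Habiro ring

## 1 Introduction and summary

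Let $M$ be a rational homology sphere and $H=H_1(M;\mathbb Z)$. Let $r\ge2$ be not divisible by $4$, and put $\xi=e^{\pi i/r}$. We call a class $\omega\in H^1(M;\mathbb C/2\mathbb Z)$ *integral* if it lies in $H^1(M;\mathbb Z/2\mathbb Z)$. Costantino, Geer and Patureau-Mirand [5] defined invariants $\mathrm N_r(M,\omega)$ for non-integral $\omega$, and $\mathrm N^0_r(M,\omega)$ for integral $\omega$. The main conjecture of Costantino, Gukov and Putrov [7, Conjecture 1.2] says that one family of objects at generic $q$ accounts for all levels $r$:
$$\mathrm N_r(M,\omega)=\mathcal T(M,[\omega])\sum_{\mathfrak s\in \mathrm{Spin}^c(M)}C_r(\omega,\mathfrak s)\,\widehat Z_{\mathfrak s}(M)\Big|_{q\to e^{2\pi i/r}}.\tag{1.1}$$
Here $\mathcal T$ is the Reidemeister torsion, $C_r$ is a Gauss sum recalled in Section 2.1, and the $\widehat Z_{\mathfrak s}$ are the homological blocks of [11, 12].

Relation (1.1) was proved for negative definite plumbings by Mistegård and Murakami [15], following Murakami's proof [16] of its analogue for the Witten–Reshetikhin–Turaev (WRT) invariants. For a general $M$ its right-hand side is not defined. The surgery formula for $\widehat Z_{\mathfrak s}$ converges only for special links and framings, and its invariance under Kirby moves is left open in [7]. Moreover, Wheeler's computations [19] indicate that radial limits need not exist for hyperbolic manifolds.

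We show that these difficulties disappear if power series at $q=0$ are replaced by the completion that Habiro [13] used for integral homology spheres. For an even integer $N$, let
$$\Lambda_N=\varprojlim_f\ \mathbb Z[1/N][q]/(f),$$
where $f$ runs over products of cyclotomic polynomials $\Phi_r$ with $4\nmid r$. An element of $\Lambda_N$ has a value and a Taylor expansion at each root of unity of such an order.

Let $\widetilde M$ be the maximal abelian cover of $M$, and put
$$N(M)=\begin{cases}2\,|H_1(\widetilde M;\mathbb Z)|&\text{if } b_1(\widetilde M)=0,\\ 2\,|H|\,|\mathrm{Tor}\,H_1(\widetilde M;\mathbb Z)|&\text{otherwise.}\end{cases}$$
The rational numbers $\Delta_{\mathfrak s}$ below are defined in Section 2.1. At level $r$ we read $q^a$ as $e^{2\pi ia/r}$, and at $q=1$ we read it as $1$.

**Theorem 1.1.** *For every rational homology sphere $M$ and every $\mathfrak s\in\mathrm{Spin}^c(M)$ there is a topological invariant*
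$$\mathcal Z_{\mathfrak s}(M)\in q^{\Delta_{\mathfrak s}}\Lambda_{N(M)}$$
*such that the following hold for all $r\ge2$ with $4\nmid r$.*

*(a) If $\omega$ is non-integral and $\mathcal T(M,[\omega])\neq0$, then*
$$\mathrm N_r(M,\omega)=\mathcal T(M,[\omega])\sum_{\mathfrak s}C_r(\omega,\mathfrak s)\,\mathcal Z_{\mathfrak s}(M)\big|_{q=e^{2\pi i/r}}.$$

*(b) If $\omega$ is integral, then*
$$\mathrm N^0_r(M,\omega)=\frac{(-1)^r|H|}{2(\xi-\xi^{-1})}\sum_{\mathfrak s}C_r(\omega,\mathfrak s)\,\mathcal Z_{\mathfrak s}(M)\big|_{q=e^{2\pi i/r}}.$$

*(c) The sum $\sum_{\mathfrak s}e^{\pi i\omega(c_1(\mathfrak s))}\mathcal Z_{\mathfrak s}(M)|_{q=1}$ equals $\mathcal T(M,[\omega])^{-1}$ for $\omega$ as in (a), and $0$ for $\omega$ as in (b).*

The hypothesis on the torsion cannot be dropped, since [7, Section 3] gives an example with $\mathcal T=0$ and $\mathrm N_3\ne0$.

For odd $r$ one has $\mathrm N_r^0(M,0)=|H|\,\tau_r(M)$, where $\tau_r$ is the $\mathrm{SO}(3)$ WRT invariant with $\tau_r(S^3)=1$. This follows from [4, 8], as explained in [7, Section 6.1]. So the blocks also unify the semisimple invariants.

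Unlike the unified WRT invariant of Beliakova, Bühler and Lê [2], the blocks do not in general require inverting $|H|$. Integrality at a prime dividing $|H|$ ties the trivial flat connection to the other abelian ones. This gives a closed-manifold counterpart of the fact that the colored Jones polynomials of a knot determine its Alexander and ADO polynomials [20].

**Theorem 1.2.** *Let $p$ be an odd prime. Let $M_1,M_2$ have first homology $\mathbb Z/p$, identified by an isometry of the linking forms. The following are equivalent.*

*(i) $\tau_r(M_1)=\tau_r(M_2)$ for all odd $r\ge3$.*

*(ii) For one class $\omega\ne0$, the ratios $\mathrm N_r(M_j,\omega)/\mathcal T(M_j,[\omega])$ agree for all odd $r\geq3$.*

*(iii) For every $\omega\neq0$, the torsions $\mathcal T(M_j,[\omega])$ agree and the invariants $\mathrm N_r(M_j,\omega)$ agree for all odd $r\ge3$.*

**Remark 1.3.** The $\mathcal Z_{\mathfrak s}$ are not $q$-series, and we make no claim about the radial limits of the series $\widehat Z_{\mathfrak s}$, which are the subject of part (b) of the conjecture. Its part (a), the existence of some series satisfying (1.1), follows from Theorem 1.1 wherever the torsion is non-zero (Corollary 4.6). Levels divisible by $4$ are not treated.

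The proof builds on several earlier ideas. For links we combine Rozansky's rationality argument [17] with the factorization of Verma modules at roots of unity [14, 20]. The knot case is treated by Garoufalidis and Wheeler [10], with the gluing of expansions as in [9]. Laplace transforms in Habiro rings go back to [1]. The main additional step concerns the trivial connection, where the link invariant has a pole. We remove the pole by sliding an auxiliary meridian over the surgery link.

Section 2 fixes conventions. Section 3 constructs the link invariant at generic $q$. Section 4 proves Theorem 1.1. Section 5 proves Theorem 1.2 and gives examples.

## 2 Preliminaries

### 2.1 Spin$^c$ structures and Gauss sums

Let $M$ be the surgery on a framed oriented link $L$ with $V$ components $L_I$ and meridians $m_I$. Let $B$ be the linking matrix, $b_\pm$ the numbers of its positive and negative eigenvalues, $\sigma=b_+-b_-$, and $\varepsilon=(1,\dots,1)$.

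A spin$^c$ structure $\mathfrak s$ is a class modulo $2B\mathbb Z^V$ of characteristic vectors $K$, that is, vectors with $K_I\equiv B_{II}\bmod 2$. Its first Chern class is $[K]\in H$. We fix a representative
$$\Delta_{\mathfrak s}\equiv\tfrac14(\sigma-K^TB^{-1}K)+\tfrac12 \mod 1.$$
The residue is unchanged by Kirby moves.

A class $\omega$ is given by the vector $\mu_I=\omega(m_I)\in\mathbb Q/2\mathbb Z$, with $B\mu\in2\mathbb Z^V$. It defines the character $\chi_\omega=e^{2\pi i\omega}$ of $H$, which is trivial exactly when $\omega$ is integral.

For $\mu$ with $B\mu\in\mathbb Z^V$, let $\sum_{\lambda\sim\mu}$ denote the sum over $\lambda\in(\mu+2\mathbb Z^V)/2r\mathbb Z^V$. Put
$$\Gamma(\mu,\mathfrak s)=\sum_{\lambda\sim\mu}\xi^{\frac12(\lambda+B^{-1}K)^TB(\lambda+B^{-1}K)},\qquad \gamma=\sum_{n=0}^{r-1}\xi^{\frac12(2n+1)^2},$$
$$C_r(\omega,\mathfrak s)=(-1)^r\gamma^{-b_+}\bar\gamma^{-b_-}\,\Gamma(\mu,\mathfrak s).\tag{2.1}$$

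**Lemma 2.1.** *The number $C_r(\omega,\mathfrak s)$ is independent of $L$ and is the coefficient in [7, Conjecture 1.2]. Explicitly, write $K=2b+Bs$ for a spin structure $s$. Let $q_s(a)=a^TB^{-1}a+s^Ta$, and let $R=\sigma-s^TBs$ be the Rokhlin invariant modulo $4$. For $r\equiv2 \bmod 4$,*
$$C_r=|H|^{-1/2}\sum_{a\in H}e^{-\frac{\pi ir}2q_s(a)-2\pi i\,\ell k(a,b)-\pi i\omega(a)},$$
*and for $r\equiv\pm1\bmod 4$,*
$$C_r=-\frac{e^{\mp\pi iR/2}}{|H|}\sum_{a,f\in H}e^{2\pi i\left(-\frac{r\mp1}4\ell k(a,a)+\ell k(a,\pm f-b)-\frac12\omega(a)\pm\ell k(f,f)\right)}.$$

*Proof.* Handle slides and changes of orientation are linear changes of variables in $\Gamma$. A stabilization multiplies $\Gamma$ by $\gamma$ or $\bar\gamma$. This proves independence of $L$.

The evaluation is as in [7, Section 3]. Gauss reciprocity gives
$$\Gamma=e^{\pi i\sigma/4}(r/2)^{V/2}|H|^{-1/2}\sum_{a\in\mathbb Z^V/2B\mathbb Z^V}e^{-\frac{\pi ir}2a^TB^{-1}a-\pi ia^T(\mu+B^{-1}K)}.$$
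Replace $a$ by $a+BA$, with $a\in H$ and $A\in(\mathbb Z/2)^V$. For $r\equiv2$ the sum over $A$ is $2^V$. For $r\equiv\pm1$, reciprocity turns it into
$$e^{\mp\pi i\sigma/4}2^{V/2}|H|^{-1/2}\sum_{f\in H}e^{\pm2\pi i\,w^TB^{-1}w},\qquad w=f+\tfrac12(a+Bs).$$
The case $B=(1)$ gives $\gamma=i\sqrt r,\ (1+i)\sqrt r,\ \sqrt r$ for $r\equiv1,2,3$ respectively. Substituting in (2.1) gives the formulas. ∎

### 2.2 $\mathrm N_r$ invariants

We use the normalization of [7, Section 2], but label modules by their highest weights. So $V(\lambda)$ is the $r$-dimensional module called $V_{\lambda+1-r}$ there. With $\{a\}=\xi^a-\xi^{-a}$, its modified dimension is
$$d(\lambda)=(-1)^r\{\lambda+1\}/\{r\lambda\}.$$
The stabilization constants are $\Delta_+=(-1)^r\xi^{-3/2}\gamma$ and $\Delta_-=\overline{\Delta_+}$. We write $\Delta_L=\Delta_+^{b_+}\Delta_-^{b_-}$. Let $\mathrm N_r(L;\lambda)$ be the invariant of a framed colored link, and $\nabla_L$ the Conway function.

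We use the following facts from [3, 5].

**(P1)** Adding a $0$-framed positive meridian of weight $\beta$ to a component of weight $\lambda\notin\mathbb Z$ multiplies $\mathrm N_r$ by $h(\lambda,\beta)/d(\lambda)$, where $h(\lambda,\beta)=\xi^{(\lambda+1-r)(\beta+1-r)}$.

**(P2)** If $\kappa,\rho,\kappa+\rho\notin\mathbb Z$, then $V(\kappa)\otimes V(\rho)\cong\bigoplus_{j=0}^{r-1}V(\kappa+\rho-2j)$.

**(P3)** $\mathrm N_2(L;\lambda)=i^{\,1+\frac12\lambda^TB\lambda-\varepsilon^TB\lambda}\,\nabla_L(i^{\lambda})$.

**(P4)** Let $C\subset M$ be a framed link, possibly empty, with non-integer weights. Let $\omega\in H^1(M\setminus C;\mathbb C/2\mathbb Z)$ be non-integral, with these weights as its values on the meridians of $C$. Then there are surgery presentations with $\mu_I\notin\mathbb Z$ for all $I$. For any of them,
$$\mathrm N_r(M,C,\omega)=\Delta_L^{-1}\sum_{\lambda\sim\mu}\prod_Id(\lambda_I)\,\mathrm N_r(L\cup C;\lambda),$$
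and this number is an invariant of $(M,C,\omega)$.

**(P5)** If $\omega\in H^1(M;\mathbb C/2\mathbb Z)$ is integral, the invariant of $M$ with a local $0$-framed unknot of weight $\rho\notin\mathbb Z$ is $d(\rho)\,\mathrm N^0_r(M,\omega)$.

When all $\mu_I\notin\mathbb Z$, the torsion is
$$\mathcal T(M,[\omega])=(-1)^{b_+}\nabla_L(e^{\pi i\mu})\Big/\prod_I\{r\mu_I\}.\tag{2.2}$$
More generally, let $\chi$ be a character of $H$ with values in an algebraically closed field, with $\chi(m_I)\neq1$ for all $I$. Then $\nabla_L(\sqrt\chi)\ne0$ if and only if $H_*(M;\chi)=0$; see [18].

It is convenient to treat parts (a) and (b) of Theorem 1.1 together, by putting
$$\nu_r(\omega)=\frac{\mathrm N_r(M,\omega)}{\mathcal T(M,[\omega])}\ \text{ in case (a)},\qquad \nu_r(\omega)=\frac{2(-1)^r\{1\}}{|H|}\mathrm N^0_r(M,\omega)\ \text{ in case (b)}.$$

### 2.3 Habiro rings

From now on, $\zeta$ and $\zeta'$ are roots of unity of order not divisible by $4$. For each odd prime $\ell$, fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. We write $\mathcal O$ for the ring of integers of a sufficiently large finite extension of $\mathbb Q_\ell$, and $\mathfrak m$ for its maximal ideal. We say that $\zeta'$ is *$\ell$-close* to $\zeta$ if the order of $\zeta'/\zeta$ is a power of $\ell$.

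**Lemma 2.2.** *Let $f_\zeta\in\overline{\mathbb Q}[[q-\zeta]]$ be a Galois-equivariant family. Suppose that for each $\ell\nmid N$ and each $\zeta$ of order prime to $\ell$, the series $f_\zeta$ lies in $\mathcal O[[q-\zeta]]$ and its re-expansion at each $\ell$-close $\zeta'$ is $f_{\zeta'}$. Then the $f_\zeta$ are the Taylor expansions of a unique element of $\Lambda_N$.*

*Proof.* Let $g$ be a product of cyclotomic polynomials as in the definition of $\Lambda_N$. The family determines a class in $\mathbb Q[q]/(g)$. Over $\mathcal O$, factor $g=\prod_\zeta g_\zeta$ according to the residues of its roots. The factors are comaximal, so
$$\mathcal O[q]/(g)=\prod_\zeta\mathcal O[[q-\zeta]]/(g_\zeta).$$
The hypothesis therefore says that the class is $\ell$-integral for each $\ell\nmid N$. ∎

We also use the following *rigidity principle*. Let $\zeta=e^{2\pi i/r}$ and $\ell\equiv1\bmod r$. Then the points $e^{2\pi i/(r\ell^k)}$, $k\geq1$, are $\ell$-close to $\zeta$. By Weierstrass preparation, an element of $\mathcal O[[q-\zeta]]$ is determined by its values at these points.

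## 3 Link invariants at generic $q$

In this section $L$ is any framed oriented link with $\nabla_L\neq0$ and a distinguished component $L_*$. Introduce variables $u_I$, which will specialize to $\xi^{\lambda_I}$. Put
$$\delta(u)=(u_*-u_*^{-1})\nabla_L(u)\in\mathbb Z[u^{\pm1}].$$

**Proposition 3.1.** *For $r\ge1$ there are elements*
$$F_{L,r}\in q^{1/2}\varprojlim_n\ \mathbb Z[q^{\pm1},u^{\pm1},\delta(u^r)^{-1}]/(\Phi_r^n)$$
*with the following properties.*

*(a) The substitution $u_I\mapsto-u_I$ multiplies $F_{L,r}$ by $(-1)^{B_{II}+1}$.*

*(b) At $q^{1/2}=1$ one has $F_{L,1}=u^{B\varepsilon}/\nabla_L(u)$. For $r\ge2$, at $q^{1/2}=\xi$ and $u=\xi^\lambda$,*
$$\xi^{\frac12\lambda^TB\lambda}F_{L,r}=(-1)^re^{\pi i\varepsilon^TB\lambda}\,\frac{\mathrm N_r(L;\lambda)}{\nabla_L(e^{\pi i\lambda})}.\tag{3.1}$$

*(c) For a prime $\ell$, the elements $F_{L,r}$ and $F_{L,r\ell}$ have the same image in the $(\ell,\Phi_r)$-adic completion.*

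Part (c) makes sense because $(\ell,\Phi_r)$ and $(\ell,\Phi_{r\ell})$ have the same radical, and $\delta(u^{r\ell})\equiv\delta(u^r)^\ell\bmod\ell$.

*Proof.* **Step 1: the state sum.** Present $L$, with its framing, as a closed braid whose first strand belongs to $L_*$. Use the bases $v_i=F^iv_0$, and put $u=\xi^\lambda$, $u'=\xi^{\lambda'}$.

Up to the factor $\xi^{\lambda\lambda'/2}$, the braiding of $V(\lambda)$ with $V(\lambda')$ sends $v_{a+n}\otimes v_j$ to $v_{j+n}\otimes v_a$ with coefficient
$$u^{-j}u'^{-a}q^{aj}\binom{a+n}n_q(u^{-2}q^a;q)_n.\tag{3.2}$$
Up to $\xi^{-\lambda\lambda'/2}$, its inverse sends $v_j\otimes v_{a+n}$ to $v_a\otimes v_{j+n}$ with coefficient
$$(-1)^nu^{j+n}u'^{a+n}q^{-(a+n)j-an-\binom n2}\binom{a+n}n_q(u^{-2}q^a;q)_n.\tag{3.3}$$

Now let $q$ and the $u_I$ be variables, and allow all non-negative indices. Identify tensor products of basis vectors with monomials $z^{\mathbf i}$, with one variable for each strand. The braid gives a degree-preserving operator $b$ on polynomials. Put
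$$S(t)=\sum_{\mathbf i:\ i_1=0}(t/q)^{|\mathbf i|}\,b_{\mathbf i\mathbf i}\in\mathbb Z[q^{\pm1},u^{\pm1}][[t]].$$

The series $S$ is even in each $u_I$. To see this, at each height of the braid add up, over the strands of $L_I$, the total index to the right of the strand. At a crossing this number changes, modulo $2$, by the exponent of $u_I$ in (3.2) or (3.3). It is the same at the top and at the bottom.

Let $S^{<r}(t)$ be the same sum at $q=\xi^2$, with all indices restricted to be less than $r$. Let $U$ be the product of the variables $u$ of all strands but the first. The pivotal element acts on $v_i$ by $u^{1-r}q^{-i}$, so
$$\mathrm N_r(L;\lambda)=d(\lambda_*)\,\xi^{\frac12\lambda^TB\lambda}\,U^{1-r}S^{<r}(1).\tag{3.4}$$

At $q=1$ each crossing acts by a linear substitution of the variables $z$. Let $A(u)$ be the product of these matrices with its first row and column removed, and put $D(t,u)=\det(1-tA(u))$. Then $S=1/D$ at $q=1$.

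For $r=2$ the truncated crossings are the exterior powers of the same matrices, so $S^{<2}=D$. Comparing (3.4) with (P3) gives
$$D(1,u)=u^{-B\varepsilon}\,U\,\delta(u).\tag{3.5}$$

**Step 2: expansion at a root of unity.** Let $q=\xi^2e^{\hbar}$. Write $a=a_0+ra'$ with $0\le a_0<r$, and similarly for the other indices. Expanding each factor and summing logarithms gives
$$(q;q)_a=(\xi^2;\xi^2)_{a_0}\,(-r^2\hbar)^{a'}a'!\,\exp\Big(\sum_{k\ge1}\hbar^kp_k(a')\Big),$$
where the $p_k$ are polynomials depending on $a_0$. The other factors in (3.2) and (3.3) expand in the same way.

So, for fixed $a_0,n_0,j_0$, each $\hbar$-coefficient of a crossing has the form
$$P(a',n',j')\,\frac{(a'+n'+e)!}{a'!\,n'!}\,w_1^{a'}w_2^{n'}w_3^{j'}.\tag{3.6}$$
Here $P$ is a polynomial over $\mathbb Q(\xi,u)$, and $e\in\{0,1\}$ is the carry in $a_0+n_0$. The $w_i$ are the entries of the $q=1$ matrix $g$ of the crossing, evaluated at $u^r$.

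Regard polynomials in $z$ as a free module over polynomials in $Z=z^r$. For $P=1$, formula (3.6) describes the operator $Z^{e'}g^*\partial_Z^{\,e}$, where $e'$ is the carry in $j_0+n_0$ and $g^*$ is the substitution. A general $P$ is obtained by applying operators $w_i\,\partial/\partial w_i$. Hence each $\hbar$-coefficient is a matrix of finite sums of operators $Z^\alpha g^*\partial_Z^\beta$.

Operators of this form are closed under composition, with the substitutions composed. The factor $q^{-|\mathbf i|}$ and the projection to $i_1=0$ also have this form. For $|\alpha|=|\beta|$, the graded trace of $Z^\alpha g^*\partial_Z^\beta$ is a partial derivative of $1/\det(1-t^rg)$ in the entries of $g$. For $|\alpha|\ne|\beta|$ it is zero.

It follows that each $\hbar$-coefficient of $S$ is a polynomial in $t$ divided by a power of $D(t^r,u^r)$. Therefore, for each $n$ there is $k$ such that
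$$D(t^r,u^r)^kS(t)\ \bmod\Phi_r^n\quad\text{is a polynomial in }t.\tag{3.7}$$

At $\hbar=0$ the terms with $e=1$ vanish. The terms with $e'=1$ then only raise the degree in $Z$, so they do not contribute to the trace. By the $q$-Lucas theorem, what remains is the tensor product of the truncated crossing with $g^*$. Thus
$$S(t)\big|_{q=\xi^2}=S^{<r}(t)/D(t^r,u^r).\tag{3.8}$$

**Step 3: definition.** By (3.5) and (3.7), we may set $t=1$ modulo each $\Phi_r^n$. Define
$$F_{L,r}=(q^{1/2}u_*-q^{-1/2}u_*^{-1})\,U\,S(1).$$
Part (a) holds because $S$ is even and the number of strands of $L_I$ is congruent to $B_{II}+1$ modulo $2$. Part (b) follows from (3.4), (3.5) and (3.8).

For (c), work modulo $(\ell,\Phi_r)^n$. The fractions (3.7) for $r$ and for $r\ell$ expand to the same series in $t$, and their denominators have constant term $1$. So they are equal, and they remain equal at $t=1$. ∎

From now on we write $F_L$ for the family $(F_{L,r})_r$.

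## 4 The relation between $\mathrm N_r$ and $\mathcal Z$

### 4.1 Gauss sums and the Laplace transform

Let $L$ present $M$. Put $x_I=u_I^2$, and let
$$\mathcal P=q^{(V+1)/2}\bigoplus_K\mathbb Z[q^{\pm1}]\,u^K,$$
where $K$ runs over characteristic vectors. This is a free module of rank one over $\mathbb Z[q^{\pm1},x^{\pm1}]$. Define the Laplace transform by
$$\mathfrak L_{\mathfrak s}(u^K)=(-1)^{b_+}q^{(3\sigma-K^TB^{-1}K)/4}\ \text{ if }K\in\mathfrak s,\qquad \mathfrak L_{\mathfrak s}(u^K)=0\ \text{ otherwise}.$$
It maps $\mathcal P$ to $q^{\Delta_{\mathfrak s}}\mathbb Z[q^{\pm1}]$.

Let $J_r$ be the ideal generated by $q^r-1$ and the elements $x^{rBe_I}-1$, where the $e_I$ are the standard basis vectors.

**Lemma 4.1.** *Every element of $\mathfrak L_{\mathfrak s}(J_r^{2n}\mathcal P)$ is divisible by $(q^r-1)^n$.*

*Proof.* On the vectors $K+2rBk$, $k\in\mathbb Z^V$, the transform is a constant times
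$$(q^r)^{Q(k)}=\sum_j\binom{Q(k)}j(q^r-1)^j,$$
where $Q$ is an integer-valued quadratic polynomial. Multiplication by $x^{rBe_I}-1$ acts as a finite difference in $k$. A product of $i$ such differences kills the terms with $2j<i$. ∎

So $\mathfrak L_{\mathfrak s}$ extends to $J_r$-adic completions, over any coefficient ring.

Let $\zeta$ have order $r$. The zeros of $J_r$ with $q=\zeta$ are the points $x$ for which $x_I^r=\chi(m_I)$ for some character $\chi$ of $H$. We abbreviate this to $x^r=\chi$. Suppose that $G$ is a formal germ of an element of $\mathcal P\otimes\overline{\mathbb Q}$ at each point $(\zeta,x)$ with $x^r=\chi$. Extend it by zero at the other points and put
$$z^\chi_{\mathfrak s,\zeta}(G)=q^{-\Delta_{\mathfrak s}}\mathfrak L_{\mathfrak s}(G)\in\overline{\mathbb Q}[[q-\zeta]].$$
For $\zeta=\xi^2$, define the Gauss sum
$$\mathfrak G_\omega(G)=\sum_{\lambda\sim\mu}\xi^{\frac12\lambda^TB\lambda}\,G\big|_{u=\xi^\lambda,\ q^{1/2}=\xi}.$$
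We say that $G$ *computes $\nu_r$ over $\chi$* if, for all $\omega$ with $\chi_\omega=\chi$,
$$\mathfrak G_\omega(G)=(-1)^{r(V+1)+b_+}\Delta_L\,\nu_r(\omega).\tag{4.1}$$

**Lemma 4.2.** *Let $\zeta=\xi^2$.*

*(a) If $\chi\ne\chi_\omega$, then the formal series $\sum_{\mathfrak s}C_r(\omega,\mathfrak s)\,q^{\Delta_{\mathfrak s}}z^\chi_{\mathfrak s,\zeta}(G)$ is zero.*

*(b) Suppose that $\chi=\chi_\omega$ and that $G$ computes $\nu_r$ over $\chi$. Then this series has constant term $\nu_r(\omega)$, and*
$$q^{\Delta_{\mathfrak s}}z^\chi_{\mathfrak s,\zeta}(G)\Big|_{q=\zeta}=\frac1{e_r|H|}\sum_{\omega':\ \chi_{\omega'}=\chi}\overline{C_r(\omega',\mathfrak s)}\,\nu_r(\omega').\tag{4.2}$$
*Here $e_r=|H^1(M;\mathbb Z/2)|$ for odd $r$, and $e_r=1$ for even $r$.*

*Proof.* Put $q=\zeta e^\hbar$ and $\partial_I=u_I\,\partial/\partial u_I$. The identity
$$\sum_{\mathfrak s}\Gamma(\mu,\mathfrak s)\,\mathfrak L_{\mathfrak s}(G)=(-1)^{b_+}q^{3\sigma/4}\sum_{\lambda\sim\mu}\xi^{\frac12\lambda^TB\lambda}\Big(e^{-\frac\hbar4\partial^TB^{-1}\partial}G\Big)\Big|_{u=\xi^\lambda}$$
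is immediate for monomials, and it extends to germs by continuity. Its right-hand side involves only points with $x^r=\chi_\omega$. This proves (a). Setting $\hbar=0$ and using (2.1) and (4.1) proves the first claim of (b).

At $q=\zeta$, the function $K\mapsto\mathfrak L_{\mathfrak s}(u^K)$ is periodic under $2rB\mathbb Z^V$. Its finite Fourier expansion gives
$$\mathfrak L_{\mathfrak s}(G)\big|_{q=\zeta}=\frac{(-1)^{b_+}\xi^{3\sigma/2}}{r^V|H|}\sum_{\lambda\in B^{-1}\mathbb Z^V/r\mathbb Z^V}\overline{\Gamma(\lambda,\mathfrak s)}\ \xi^{\frac12\lambda^TB\lambda}\,G(\xi^\lambda).$$
Only the $\lambda$ with $e^{2\pi i\lambda}=\chi$ contribute.

For odd $r$ these are represented exactly once by $\lambda\sim\mu'$, for any one of the $e_r$ classes $\omega'$ over $\chi$. Also $|\gamma|^2=r$.

For $r\equiv2\bmod4$, shifting the $I$-th summation variable of $\Gamma(\lambda,\mathfrak s)$ by $r$ multiplies it by $(-1)^{(B\lambda)_I}$. So only $\lambda$ with $B\lambda$ even contribute. The sums over $\lambda\sim\mu'$, for all $\omega'$ over $\chi$, count each of these $2^V$ times, and $|\gamma|^2=2r$.

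In both cases (4.2) follows from (2.1) and (4.1). ∎

### 4.2 Two integrands

Let $\mathcal X$ be the set of characters $\chi_\omega$ for which $\omega$ is integral or $\mathcal T(M,[\omega])\ne0$. It is stable under Galois conjugation. Write $\langle u\rangle=q^{1/2}u-q^{-1/2}u^{-1}$.

**Type I.** Put
$$G=F_L(u)\prod_I\langle u_I\rangle.$$
We call $G$ *admissible* for $(r,\chi)$ if $\chi\in\mathcal X$ and $\chi(m_I)\neq1$ for all $I$.

This integrand cannot be used at $\chi=1$, where $\nabla_L$ vanishes as soon as $V\ge3$.

**Type II.** Write $L=L_0\cup L'$, where $L_0$ is one component and the linking matrix $B'$ of $L'$ is invertible. Let $M'$ be the surgery on $L'$.

Take a small disc meeting $L_0$ once positively, with boundary $m$. For each component of $L'$, take a thin annulus bounded by that component and its reversed framing longitude. Join the annuli to the disc by bands missing $L_0$, so as to obtain an oriented planar surface $P$ with
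$$\partial P=L'\cup m'.$$
Frame $m'$ by $P$ and put $L^+=L\cup m'$, with $m'$ distinguished. The link $L^+$ is obtained from $L\cup m$ by sliding $m$ over every component of $L'$.

Let $y$ be a root of unity of odd order. Put
$$G=\frac{\langle u_0\rangle^2}{q^{1/2}u_0\,y}\prod_{I\in L'}\langle u_Iy\rangle\cdot F_{L^+}\big(u_0,\,(u_Iy)_{I\in L'},\,y\big).$$
We call $G$ *admissible* for $(r,\chi)$ if the following hold:

- $\chi\in\mathcal X$ has odd order;
- either $\chi=1$, or $\chi(m_I)\neq1$ for all $I$;
- $y^{2r}\ne1$, and $y^{2r}\chi(m_I)\ne1$ for all $I\in L'$.

By Proposition 3.1(a), integrands of both types have the same parities as the elements of $\mathcal P$.

**Proposition 4.3.** *Let $G$ be admissible for $(r,\chi)$. Then its denominator $\delta$ does not vanish at the points $x^r=\chi$. For $r\geq2$, the integrand $G$ computes $\nu_r$ over $\chi$.*

*Proof.* For type I this follows directly from (2.2), (3.1) and (P4), since $B\lambda$ is even and $\{\lambda_I+1\}=(-1)^rd(\lambda_I)\{r\lambda_I\}$.

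For type II, write $y=\xi^\beta$. Give $L^+$ the weights $\lambda^+=(\lambda_0,(\lambda_I+\beta)_{I\in L'},\beta)$. Its linking matrix $B^+$ satisfies
$$\lambda^{+T}B^+\lambda^+=\lambda^TB\lambda+2\beta\lambda_0,\qquad \varepsilon^TB^+\lambda^+=(B\lambda)_0+\lambda_0+\beta.$$
With primes denoting restriction to $L'$, define
$$\theta(\lambda_0)=\frac{1}{\Delta_{L'}\,h(\lambda_0,\beta)}\sum_{\lambda'\sim\mu'}\prod_{I\in L'}d(\lambda_I+\beta)\,\mathrm N_r(L^+;\lambda^+),\qquad \vartheta=\frac{\nabla_{L^+}(e^{\pi i\lambda^+})}{\prod_{I\in L'}\{r(\lambda_I+\beta)\}}.$$
The number $\vartheta$ depends on $\lambda$ only through $\mu$. We check below that it is non-zero. Substituting (3.1) then gives
$$\mathfrak G_\omega(G)=(-1)^{r(V+1)}\,\frac{\Delta_{L'}}{\vartheta}\sum_{\lambda_0\sim\mu_0}\{\lambda_0+1\}^2\,\theta(\lambda_0).\tag{4.3}$$
For $\lambda_0\notin\mathbb Z$, (P1) and (P4) give
$$\mathrm N_r(M',L_0;\lambda_0)=d(\lambda_0)\,\theta(\lambda_0).\tag{4.4}$$

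**The case $\chi\neq1$.** Apply (P4) at level $2$ to the link $L_0\cup m\subset M'$, with all weights doubled, in the two presentations $L\cup m$ and $L^+$. The doubled weights are non-integers because $\chi$ and $y$ have odd order.

By (P3), all terms within either surgery sum are equal. The exponential prefactors of the two sums agree because $2B\lambda\in4\mathbb Z^V$. Since $\nabla_{L\cup m}=(u_0-u_0^{-1})\nabla_L$, we obtain
$$\vartheta=\frac{\nabla_L(e^{\pi i\lambda})\{r\lambda_0\}}{\prod_{I\in L'}\{r\lambda_I\}}=(-1)^{b_+}\mathcal T(M,[\omega])\,\{r\lambda_0\}^2\ne0.$$
Together with (4.3), (4.4) and (P4), this gives (4.1).

**The case $\chi=1$: the denominator.** The Seifert matrix of $P$ is the symmetric matrix $B'$. So the Conway polynomial of $\partial P$ is $\det(-B')\,z^{V-1}$. Since $L_0$ links $\partial P$ once, the Torres formula gives
$$\nabla_{L^+}(1,Y,\dots,Y)=\det(-B')\,(Y-Y^{-1})^{V-1}.\tag{4.5}$$
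Changing the sign of one variable multiplies a Conway function by $(-1)^{1+k}$, where $k$ is the total linking number of that component with the others. For integral $\mu$, the resulting sign in $\vartheta$ has exponent
$$\sum_{I\in L'}\mu_I(B_{I0}+B_{II})\equiv\sum_I\mu_IB_{II}\equiv\mu^TB\mu\equiv0\pmod 2.$$
Hence $\vartheta=\det(-B')\ne0$.

**The case $\chi=1$: the numerator.** We adapt the computation made in [6] for knots in $S^3$. Put $f=\det B/\det B'$, and let $\Delta_\pm$ correspond to the sign of $f$.

Let $v$ be the vector with $v_0=1$ and $Bv=fe_0$. For small $\epsilon$, the vector $\mu+\epsilon v$ defines a class on $M'\setminus L_0$. Let $\theta_\epsilon$ be the corresponding function $\theta$ on $\mu_0+\epsilon+2\mathbb Z$. By (3.4) it is continuous in $\epsilon$ and satisfies
$$\theta_\epsilon(\lambda-2r)=e^{-2\pi if\epsilon}\,\theta_\epsilon(\lambda).$$

Slide the unknot of (P5) over $L_0$, so that it becomes the framing parallel of $L_0$. Deform the class by $\epsilon$ and apply (P2) and (4.4). With $\kappa_k=\mu_0+\epsilon-\rho+2k$, this gives
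$$\Delta_\pm\,d(\rho)\,\mathrm N^0_r(M,\omega)=\lim_{\epsilon\to0}\sum_{k,j=0}^{r-1}d(\kappa_k)\,(d\,\theta_\epsilon)(\mu_0+\epsilon+2k-2j).$$
Group the terms by $n=k-j \bmod r$, and put $a_n=\mu_0+2n$. Since $\sum_kd(\kappa_k)=0$, the sum equals
$$\sum_{n=0}^{r-1}(d\,\theta_\epsilon)(a_n+\epsilon)\,(e^{-2\pi if\epsilon}-1)\sum_{k<n}d(\kappa_k).$$
The inner sum telescopes. Writing $c(a)=\xi^a+\xi^{-a}$ and letting $\epsilon\to0$, we find
$$(-1)^r\Delta_\pm\{1\}\{\rho+1\}\,\mathrm N^0_r=f\sum_n\{a_n+1\}\,\theta(a_n)\big(c(a_n-\rho)-c(\mu_0-\rho)\big).$$

Replace the representative $\mu_0$ by $\mu_0+2$. Only the term $c(\mu_0-\rho)$ changes, so $\sum_n\{a_n+1\}\theta(a_n)=0$. Comparing the coefficients of $\xi^{\rho}$ and $\xi^{-\rho}$ now gives
$$\sum_n\{a_n+1\}^2\theta(a_n)=-\frac{2(-1)^r\{1\}\Delta_\pm}{f}\,\mathrm N_r^0(M,\omega).$$
Finally, $\Delta_{L'}\Delta_\pm=\Delta_L$ and $-f\det(-B')=\det(-B)=(-1)^{b_+}|H|$. So (4.3) becomes (4.1). ∎

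### 4.3 Comparison of different roots of unity

**Lemma 4.4.** *Let $\zeta$ have order $r$, and let $\ell\nmid r$ be an odd prime. Let $\psi$ be a character of $H$ of order prime to $\ell$. Let $G$ be an integrand of either type whose denominator is an $\ell$-adic unit at the points $x^r=\psi$.*

*Then there is a series in $\mathcal O[[q-\zeta]]$ whose expansion at each $\ell$-close $\zeta'$, of order $r\ell^k$, is*
$$\sum_{\chi\,\equiv\,\psi^{\ell^k}\bmod\mathfrak m}z^\chi_{\mathfrak s,\zeta'}(G).$$

*Proof.* Complete $\mathcal O[q^{\pm1},x^{\pm1}]$ at the ideal $(\mathfrak m,q-\zeta)+J_r$. The result is a finite product of rings $\mathcal O[[q-\zeta,x-x_0]]$, one for each zero $x_0$ of this ideal in the residue field. By Lemma 4.1, $q^{-\Delta_{\mathfrak s}}\mathfrak L_{\mathfrak s}$ extends continuously to the corresponding completion of $\mathcal P$, with values in $\mathcal O[[q-\zeta]]$.

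By the hypothesis on the denominator, $G$ defines an element of each factor with $x_0^r\equiv\psi$. Extend it by zero in the other factors and apply $q^{-\Delta_{\mathfrak s}}\mathfrak L_{\mathfrak s}$. We claim that this is the required series.

For a polynomial, each Taylor coefficient of the transform at $\zeta'$ is a fixed finite linear combination of Taylor coefficients at the zeros of $J_{r\ell^k}$. This is Lemma 4.1 for $r\ell^k$. By continuity, the same formula holds on the completion.

A zero $x$ of $J_{r\ell^k}$ lies in one of the chosen factors exactly when $x^{r\ell^k}\equiv\psi^{\ell^k}$. By Proposition 3.1(c), the expansion of $G$ at such a point is the germ defined by $F_{\,\cdot\,,r\ell^k}$. This proves the claim. ∎

**Proposition 4.5.** *For $\chi\in\mathcal X$ and $\zeta$ of order $r$, integrands admissible for $(r,\chi)$ exist. The series $z^\chi_{\mathfrak s,\zeta}=z^\chi_{\mathfrak s,\zeta}(G)$ is independent of the surgery presentation and of the admissible integrand $G$.*

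*Proof.* If $\chi\neq1$, handle slides arrange that $\chi(m_I)\neq1$ for all $I$. If $\chi=1$, take any presentation as $L'$, a split $1$-framed unknot as $L_0$, and $y$ of large prime order. This proves existence.

The construction commutes with Galois conjugation of $(\zeta,\chi,y)$. So we may assume that $\zeta=e^{2\pi i/r}$.

Given two admissible integrands, choose a prime $\ell$ congruent to $1$ modulo $2r|H|$ and modulo the orders of the roots $y$ involved. Take it large enough that both denominators are units at the points $x^r=\chi$. Both integrands are then admissible for every $(r\ell^k,\chi)$. Also, $\chi$ is the only character congruent to $\chi^{\ell^k}$.

By Lemma 4.4, both series lie in $\mathcal O[[q-\zeta]]$. By Proposition 4.3, their values at $e^{2\pi i/(r\ell^k)}$, $k\ge1$, are given by (4.2), whose right-hand side is a topological invariant. The rigidity principle shows that the two series are equal. ∎

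### 4.4 Proof of Theorem 1.1

Put
$$z_{\mathfrak s,\zeta}=\sum_{\chi\in\mathcal X}z^\chi_{\mathfrak s,\zeta}.$$
By Proposition 4.5 this family is a topological invariant of $(M,\mathfrak s)$, and it is Galois-equivariant. We verify the hypothesis of Lemma 2.2. Fix a prime $\ell\nmid N(M)$ and a root $\zeta$ of order $r$ prime to $\ell$.

**Homological facts.** We claim that:

1. the $\ell$-part $H_\ell$ of $H$ is cyclic;
2. $\mathcal X$ is stable under multiplication by characters of $\ell$-power order;
3. if $\psi\in\mathcal X\setminus\{1\}$ has order prime to $\ell$, then its reduction $\bar\psi$ satisfies $H_*(M;\bar\psi)=0$.

Suppose first that $b_1(\widetilde M)=0$. Then $\widetilde M$ is an $\mathbb F_\ell$-homology sphere on which $H$ acts freely, so (1) follows from Smith theory. All non-trivial complex characters are acyclic, so $\mathcal X$ is the subgroup of squares. This gives (2), since $\ell$ is odd. The group $H$ acts trivially on $H_*(\widetilde M;\mathbb F_\ell)$, and $H_*(H;\bar\psi)=0$. So the spectral sequence of the covering gives (3).

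If $b_1(\widetilde M)>0$, then $\ell\nmid|H|$, and (1) and (2) are trivial. In this case $H_*(\widetilde M;\mathcal O)$ is free and splits into eigenspaces for $H$, which gives (3).

By (2), the set $\mathcal X$ is a union of congruence classes modulo $\mathfrak m$. They are indexed by the $\psi\in\mathcal X$ of order prime to $\ell$, which are permuted by $\psi\mapsto\psi^\ell$. We choose one integrand for each $\psi$.

**The classes $\psi\ne1$.** Choose a presentation with $\psi(m_I)\neq1$ for all $I$, and use the integrand of type I. By (3), its denominator is a unit at the points $x^r=\psi$. It is admissible for every $\chi\equiv\psi^{\ell^k}$.

**The class $\psi=1$.** We need a presentation with $\ell\nmid\det B'$.

If $H_\ell=0$, take a split $1$-framed unknot as $L_0$. Otherwise, use (1) and handle slides to arrange that every meridian generates the quotient $H_\ell$. Then $B$ modulo $\ell$ has corank one, and its kernel is spanned by a vector $w$ with no zero entries. The adjugate of $B$ modulo $\ell$ is a non-zero multiple of $ww^T$. So any component can serve as $L_0$.

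Take $y$ of prime order not dividing $2r\ell$, and use the integrand of type II. By (4.5), its denominator is a unit at the points $x^r=1$. It is admissible for $(r\ell^k,\chi)$ whenever the order of $\chi$ is a power of $\ell$.

**Conclusion.** Apply Lemma 4.4 to each $\psi$ and add the results. By Proposition 4.5, we obtain a series in $\mathcal O[[q-\zeta]]$ whose expansion at every $\ell$-close $\zeta'$ is $z_{\mathfrak s,\zeta'}$. Lemma 2.2 now gives an element $z_{\mathfrak s}\in\Lambda_{N(M)}$. We define
$$\mathcal Z_{\mathfrak s}(M)=q^{\Delta_{\mathfrak s}}z_{\mathfrak s}.$$

Parts (a) and (b) follow from Lemma 4.2 and Proposition 4.3.

For (c), the identity
$$\sum_{\mathfrak s}e^{\pi i\omega(c_1(\mathfrak s))}\,\mathfrak L_{\mathfrak s}(G)\big|_{q=1}=(-1)^{b_+}G\big|_{u=e^{\pi i\mu},\ q^{1/2}=1}$$
holds for monomials, and hence for germs. So only $\chi=\chi_\omega$ contributes. For non-integral $\omega$ use type I. The right-hand side is then $1/\mathcal T$, by Proposition 3.1(b) and (2.2). For integral $\omega$ use type II. The right-hand side then vanishes because of the factor $\langle u_0\rangle^2$. ∎

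**Corollary 4.6.** *There are series $W_{\mathfrak s}\in q^{\Delta_{\mathfrak s}}\mathbb Q[[q]]$, convergent for $0<|q|<1$, whose radial limits satisfy (1.1) whenever $\mathcal T(M,[\omega])\ne0$.*

*Proof.* List the levels as $r_1<r_2<\cdots$. Inductively choose $P_j\in\mathbb Q[q]$, divisible by $\prod_{k<j}\Phi_{r_k}$, such that
$$P_1+\dots+P_j\equiv z_{\mathfrak s}\mod\Phi_{r_j}.$$
Multiplying $P_j$ by a high power of $q^{r_j}$ preserves both conditions. So we may assume that $q^j$ divides $P_j$, and that $|P_j|\le2^{-j}$ on the disc $|q|\le1-1/j$ and on the radii ending at $e^{2\pi i/r_k}$, $k<j$. Then take $W_{\mathfrak s}=q^{\Delta_{\mathfrak s}}\sum_jP_j$. ∎

Unlike $\mathcal Z_{\mathfrak s}$, these series are not canonical.

## 5 Relation to WRT invariants

### 5.1 Conjugation symmetry

We take $\Delta_{\bar{\mathfrak s}}=\Delta_{\mathfrak s}$, where $\bar{\mathfrak s}$ is the conjugate spin$^c$ structure.

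**Lemma 5.1.** $\mathcal Z_{\bar{\mathfrak s}}(M)=\mathcal Z_{\mathfrak s}(M)$.

*Proof.* The Cartan involution of the unrolled quantum group exchanges $E$ and $F$ and negates weights. It reverses the coproduct, sends the $R$-matrix to its flip, and inverts the pivotal element. Turning a link diagram over has the same effect. Hence $\mathrm N_r(L;\lambda)$ is unchanged when all the middle weights $\lambda_I+1-r$ change sign.

The modified dimensions and the torsion are also unchanged, so $\nu_r(-\omega)=\nu_r(\omega)$. By (2.1), $C_r(-\omega,\bar{\mathfrak s})=C_r(\omega,\mathfrak s)$. The lemma follows from (4.2) and the rigidity principle. ∎

### 5.2 Proof of Theorem 1.2

Let $H=\mathbb Z/p$. Since $H_2(H;\mathbb Z)=0$, the five-term exact sequence shows that the coinvariants of $H_1(\widetilde M;\mathbb Z)$ vanish. By Nakayama's lemma, $H_1(\widetilde M;\mathbb F_p)=0$. Hence $b_1(\widetilde M)=0$, all the torsions are non-zero, and $p\nmid N(M)$.

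The unique spin structure identifies $\mathrm{Spin}^c(M)$ with $H$, and
$$\Delta_b\equiv\tfrac14R+\tfrac12-\ell k(b,b)\mod 1.$$
Since $|H|$ is odd, the linking form determines $q_s$. By Milgram's formula it also determines $R$ modulo $4$. So $M_1$ and $M_2$ have the same $\Delta_b$ and the same $C_r(\omega,b)$.

Each of (i), (ii) and (iii) implies that, for one class $\omega$, the numbers $\nu_r(\omega)$ of $M_1$ and $M_2$ agree for all odd $r\ge3$. Assume this, and put
$$D_b=z_b(M_1)-z_b(M_2).$$
We show that $D_b$ vanishes at every root of unity of odd order. By Theorem 1.1 this implies all three statements.

Let $r\ge1$ be odd and prime to $p$, and let $\zeta=e^{2\pi i/r}$. By (4.2) and the argument of Proposition 4.5, the series $z^{\chi_\omega}_{b,\zeta}$ of the two manifolds agree. Lemma 4.2(a) then gives
$$\sum_{b\in H}C_r(\omega,b)\,q^{\Delta_b}D_b=0\tag{5.1}$$
as a formal series in $w=q/\zeta-1$.

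Now work at the prime $\ell=p$. Since $p$ divides neither $N(M_1)$ nor $N(M_2)$, we have $D_b\in\mathcal O[[w]]$.

The series $(1+w)^{1/p}$ has unbounded coefficients, and $\mathcal O[[w]]$ is integrally closed. So $X^p-(1+w)$ has no root in the fraction field of $\mathcal O[[w]]$, and is therefore irreducible over it. Hence the series $(1+w)^{j/p}$, $0\le j<p$, are linearly independent over $\mathcal O[[w]]$.

The differences $\Delta_b-\Delta_{b'}$ lie in $\frac1p\mathbb Z$. Because $p$ is prime, they are integers only for $b'=\pm b$. Thus (5.1) splits into one equation for each pair $\{b,-b\}$. By Lemma 5.1 these equations read
$$\big(C_r(\omega,b)+C_r(\omega,-b)\big)D_b=0.$$

Since $p\nmid r$, the Gauss sums in Lemma 2.1 are non-degenerate. Completing the square shows that $C_r(\omega,b)$ is a non-zero constant, independent of $b$, times a $p$-th root of unity. Two $p$-th roots of unity cannot add up to zero, so $D_b=0$ in $\mathcal O[[w]]$.

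By Galois conjugation the same holds at every primitive $r$-th root of unity. By re-expansion, $D_b$ vanishes at all roots of order $rp^k$. This covers every odd order. ∎

### 5.3 Examples

**Example 5.2.** Let $M$ be the $p$-surgery on a knot in $S^3$, where $p$ is an odd prime. By (2.2), its torsions are equivalent to the values of the Alexander polynomial at the non-trivial $p$-th roots of unity. Theorem 1.2 therefore shows that if the $p$-surgeries on two knots have the same $\mathrm{SO}(3)$ WRT invariants, then their Alexander polynomials are congruent modulo $t^p-1$.

**Example 5.3.** Let $M$ be the $(-3)$-surgery on the right-handed trefoil. Here $|H_1(\widetilde M;\mathbb Z)|=4$, so only the prime $2$ is inverted. For $\omega\neq0$ one has $\mathcal T^{-1}=3/2$. Theorem 1.1(c) gives
$$\mathcal Z_0|_{q=1}=1,\qquad \mathcal Z_{\pm1}|_{q=1}=-\tfrac12.$$
These are the radial limits at $q=1$ of the false theta functions listed for this manifold in [7, Section 3].

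**Remark 5.4.** Some hypothesis on $|H|$ is needed in Theorem 1.2. The lens spaces $L(65,8)$ and $L(65,18)$ have the same WRT invariants but are distinguished by the non-semisimple ones [5]. In the proof above, primality ensures that $\Delta_b$ modulo $1$ determines $b$ up to sign.
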